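\documentclass[letterpaper,oneside]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Ftbar}{\overline{\mathbb{F}_2}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\spn}{span}
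\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}

\title[On affine pavings for $\Lie Sp_{2n}(\Ftbar)$ and the exotic case]{On affine pavings of Springer fibers for the symplectic Lie algebra in characteristic 2 and the exotic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the equivariant form of the paving theorem of De Concini, Lusztig and Procesi fails in bad characteristic. For every $n\geq 36$ there are a nilpotent element $N\in\Lie Sp_{2n}(\Ftbar)$ and a semisimple element $s$ rescaling $N$ such that the Springer fiber of $N$ has no affine paving by $s$-stable cells. The same holds for exotic Springer fibers in every characteristic. This disproves a conjecture of Kim. Then we prove that, in both settings, every $\bZ$-graded Springer fiber does have an affine paving. We deduce pavings of the full fiber for a large class of orbits, including the dense orbit of each Jordan type in $\Lie Sp_{2n}(\Ftbar)$.
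\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}
This paper takes up the problem, raised by Kim \cite[Section 15]{kim}, of paving the Springer fibers of $\Lie Sp_{2n}(\Ftbar)$ by affine spaces. For classical groups over $\mathbb C$ such pavings were constructed by De Concini, Lusztig and Procesi \cite{dclp}, and their proof works in good characteristic \cite[Section 11]{jan04}. The cells arise as attracting sets of torus actions. They can be chosen stable under any given torus which preserves the line through the nilpotent element. Our main goal is to show that this equivariant statement is false in characteristic 2, while its graded version remains true.

Few pavings were known in this setting. Kim paves the fibers of the orbits $(\lambda,\chi)$ with $\lambda_3\leq 1$ or $\chi=0$. He also conjectures that the orbits of a certain parabolic subgroup meet each Springer fiber in smooth varieties, and shows that this would give pavings in general. By an observation of Kato \cite{kat09,kat11}, the problem is the characteristic 2 case of the same problem for exotic Springer fibers. The latter is quoted in \cite{kim} as settled by Mautner \cite{mau17}, but the published version of that paper treats the enhanced nilpotent cone only. Exotic pavings are known for one-row bipartitions \cite{sw} and for the analogous cone of type $F_4$ \cite{ant}. The obstacle is that the dense orbit property used in \cite{dclp} fails; see \cite[Section 5]{lus05} for the same difficulty with unipotent elements.

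In the first part we prove our first main result, Theorem \ref{thm:main}. For every $n\geq 36$, and in every characteristic, it gives an exotic Springer fiber which has no affine paving stable under a certain semisimple element of finite order. In characteristic 2 this is the Springer fiber of a nilpotent $N\in\Lie Sp_{2n}$, and the element rescales $N$. The obstruction is a cycle of projective lines in which no two consecutive lines lie in a common smooth germ of the fiber. As a consequence Kim's conjecture is false (Corollary \ref{cor:kim}).

In the second part we prove Theorem \ref{thm:graded}: for every exotic pair $(x,v)$, the fixed locus in its Springer fiber of any torus which preserves the lines through $x$ and $v$ and rescales $x$ nontrivially has an affine paving. The theorem also covers semisimple elements which rescale $x$ by a scalar of infinite order, as in Kato's exotic Deligne--Langlands correspondence \cite{kat09}. These fixed loci can be singular. We show that at each step of an induction, either a pair of Jordan blocks can be removed by a torus action, or the projection to the first line of the flag is trivial over affine cells. The two steps adapt the methods of \cite{dclp} and of Spaltenstein \cite{spa76}, respectively. The new point is that one of them always applies.

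In the last part we deduce pavings of full Springer fibers under a simple inequality on the bipartition (Theorem \ref{thm:full}), and we close with some questions. We do not decide whether the fiber in Theorem \ref{thm:main} has a paving by cells which are not invariant. Thus the problem without any equivariance remains open in general.

\section{Definitions and notations}
Throughout, $\kk$ is an algebraically closed field of characteristic $p\geq 0$. Varieties and algebraic groups are reduced.

\subsection{Affine pavings}
An \emph{affine paving} of a variety is a partition into locally closed cells $C_1,\ldots,C_m$, each isomorphic to an affine space, such that every $C_1\cup\cdots\cup C_j$ is closed. It is \emph{stable} under a group or an automorphism if each cell is.

\subsection{Exotic Springer fibers}
Let $V$ be a symplectic space of dimension $2n$, let $G=Sp(V)$ and let $\fg=\Lie G$. We write $h^\dagger$ for the adjoint of $h\in\End V$, so that $\fg=\{\xi\mid \xi^\dagger=-\xi\}$. Set
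$$\fs=\{x\in\End V\mid \br{xy,y}=0\text{ for all }y\in V\},\qquad \bV=\fs\oplus V.$$
Every $x\in\fs$ is self-adjoint, and hence every cyclic $\kk[x]$-submodule of $V$ is isotropic.

Let $\cB$ be the variety of complete flags $F$ in $V$ with $F_i^\perp=F_{2n-i}$. For $F\in\cB$ let $\bV_F$ be the space of all $(x,v)\in\bV$ with $xF_i\subset F_{i-1}$ for all $i$ and $v\in F_n$. An \emph{exotic pair} is an element $e=(x,v)\in\bV$ with $x$ nilpotent. Its Springer fiber is
$$\cB_e=\{F\in\cB\mid e\in\bV_F\}.$$
The group $\hat G=G\times\Gm\times\Gm$ acts on $\bV$ by $(g,z_1,z_2)(x,v)=(z_1^{-1}gxg^{-1},z_2^{-1}gv)$, and on $\cB$ through $G$. The stabilizer of $e$ acts on $\cB_e$.

\subsection{Characteristic 2}
For nilpotent $N\in\fg$ let $\cB_N\subset\cB$ be the variety of $N$-stable flags. The following is due to Kato \cite{kat09,kat11}.

\begin{lem}\label{lem:kato}
Let $p=2$. The map $e=(x,v)\mapsto N=x+\br{-,v}v$ is a $G$-equivariant bijection from exotic pairs to nilpotent elements of $\fg$, and $\cB_N=\cB_e$.
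\end{lem}
\begin{proof}
For $N\in\fg$ the form $\br{Ny,y'}$ is symmetric, so $\br{Ny,y}=\br{y,v}^2$ for a unique $v$. Hence the formula defines a bijection $\bV\to\fg$. If $N$ preserves $F_n$, then $v\in F_n^\perp=F_n$. If $v\in F_n$, then $\br{-,v}v$ maps each $F_i$ into $F_{i-1}$. So $e\in\bV_F$ if and only if $NF_i\subset F_{i-1}$ for all $i$. On either side, such a flag exists exactly for the nilpotent elements.
\end{proof}

\subsection{Results used without proof}\label{sec:quoted}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item (Smith theory; \cite{ser09}, see also \cite{iz}.) If a group of prime order $\ell\neq p$ acts on an affine space, then the fixed locus has the \'etale $\mathbb F_\ell$-cohomology of a point. It is also smooth, hence irreducible.
\item (\cite{bb73,bb76}.) Let $\Gm$ act on a smooth quasi-projective variety $X$, and let $X_c$ be a component of the fixed locus. The points whose limit at $0$ lies in $X_c$ form a smooth locally closed subvariety $X_c^+$. The limit map $X_c^+\to X_c$ is a locally trivial fibration in affine spaces, and at a fixed point the tangent space of the fiber is the part of positive weight. If $X$ is projective, the $X_c^+$ can be ordered so that all initial unions are closed.
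\item (Quillen--Suslin; \cite{qui76}.) Finitely generated projective modules over a polynomial ring over $\kk$ are free.
\end{enumerate}

\part{A Springer fiber with no invariant affine paving}
In this part we fix $n\geq36$ and prove Theorem \ref{thm:main}.

\section{Setup}\label{sec:setup}
\subsection{A standard model}\label{sec:model}
A \emph{block} $y$ of size $r$ is a symplectic space with basis $y_1^\pm,\ldots,y_r^\pm$. Here $\br{y_k^+,y_l^-}=1=-\br{y_l^-,y_k^+}$ if $k+l=r+1$, and all other pairings vanish. We set $xy_k^\pm=y_{k-1}^\pm$ and $xy_1^\pm=0$.

Let $V$ be the orthogonal sum of the six blocks in the table. The torus $T=\Gm^6$, with coordinate characters $\alpha,\beta,\gamma,\delta,\phi,\tau$, acts on $V$ with the weights shown and preserves the form.
$$\begin{array}{|c|c|c|}\hline
\text{vector}&\text{size of block}&\text{weight}\\\hline
a_k^\pm&4&\pm\alpha+(5-2k)\tau\\
b_k^\pm&8&\pm\beta+(9-2k)\tau\\
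c_k^\pm&9&\pm\gamma+(10-2k)\tau\\
d_k^\pm&11&\pm\delta+(12-2k)\tau\\
u_k^\pm&4&\pm4\tau+(5-2k)\tau\\
f_k^\pm&n-36&\pm\phi+(n-35-2k)\tau\\\hline
\end{array}$$
We write $u_k=u_k^+$, and set $v=u_4$ and $e=(x,v)$. Then $x$ has weight $2\tau$ and $v$ has weight $\tau$, so $T$ acts on $\cB_e$. The weights of $T$ on $V$ are distinct.

For $y\in\{a,b,c,d\}$, the \emph{sign change} $y_k^+\mapsto y_k^-$, $y_k^-\mapsto-y_k^+$ is an element of $G$ which fixes $e$. Conjugation by it inverts one coordinate of $T$. Let $\Sigma$ be the finite group generated by the four sign changes.

\subsection{Vertices}\label{sec:vertices}
Let $(y_1,y_2,y_3)$ be one of the following triples:
$$\text{type I: }(u_1,c_1^+,b_2^-),\qquad\text{type II: }(c_1^+,u_1,b_2^-),\qquad\text{type III: }(c_1^+,b_2^-,u_1).$$
We list $n$ basis vectors as follows. Within each line of the table any order is allowed, provided that a vector $y$ comes after $xy$ whenever $xy\neq0$.
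$$\begin{array}{|c|l|}\hline
\text{positions}&\text{vectors}\\\hline
1&y_1\\
2,\ldots,5&b_1^+,\ b_1^-,\ d_1^+,\ d_1^-\\
6,7,8&y_2,\ b_2^+,\ d_2^+\\
9,\ldots,32&a_1^+,\ldots,a_4^+,\ \ b_3^+,\ldots,b_6^+,\ \ c_2^+,\ldots,c_9^+,\ \ d_3^+,\ldots,d_{10}^+\\
33&y_3\\
34,\ldots,n&u_2,\ u_3,\ u_4,\ \ f_1^+,\ldots,f_{n-36}^+\\\hline
\end{array}$$
The listed vectors span a Lagrangian subspace containing $v$. The spans of the initial segments of the list form a $T$-fixed point of $\cB_e$, which we call a \emph{standard vertex} of the given type. A \emph{vertex} is a $\Sigma$-translate of a standard vertex.

\subsection{Edges}\label{sec:edges}
At a standard vertex we consider two substitutions in its list, each depending on a parameter $z\in\kk$.
$$\begin{array}{|c|ll|ll|}\hline
\text{I}&(E_1)&u_1\mapsto u_1+zc_1^+&(E_{cd})&c_k^+\mapsto c_k^++zd_{k+1}^-,\ \ d_{k+1}^+\mapsto d_{k+1}^++zc_k^-\quad(1\leq k\leq9)\\
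\text{II}&(E_1)&c_1^+\mapsto c_1^++zu_1&(E_2)&u_1\mapsto u_1+zb_2^-\\
\text{III}&(E_2)&b_2^-\mapsto b_2^-+zu_1&(E_{ab})&a_k^+\mapsto a_k^++zb_{k+2}^-,\ \ b_{k+2}^+\mapsto b_{k+2}^++za_k^-\quad(1\leq k\leq4)\\\hline
\end{array}$$
Each substitution gives flags in $\cB_e$. This is clear for $E_1$ and $E_2$. For $E_{cd}$, the new flag is $x$-stable because $d_1^\pm$ precede all the modified vectors. It is isotropic because the two cross terms in $\br{c_k^++zd_{k+1}^-,\,d_{l+1}^++zc_l^-}$ cancel. The same applies to $E_{ab}$, since in type III both $b_2^\pm$ precede position 9.

Adding the limit $z=\infty$ gives a curve isomorphic to $\bP^1$. We call these curves and their $\Sigma$-translates \emph{edges}. The point $z=\infty$ is always a vertex. Indeed, $E_1$ joins types I and II, and $E_2$ joins types II and III. The edge $E_{cd}$ ends at a vertex of type I with the signs of $c$ and $d$ changed. The edge $E_{ab}$ ends at a vertex of type III with the signs of $a$ and $b$ changed.

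\section{Calculation}
We prove two properties of the edges. In both proofs we may assume, by applying $\Sigma$, that we are at a standard vertex.

\begin{lem}\label{lem:isolated}
Each edge $\Gamma$ is a connected component of $\cB_e^{T_\Gamma}$ for some subtorus $T_\Gamma\subset T$.
\end{lem}
\begin{proof}
For $E_1,E_2,E_{cd},E_{ab}$ let $T_\Gamma$ be the kernel of $\gamma+\tau$, $\beta+2\tau$, $\gamma+\delta$, $\alpha+\beta$, respectively. It fixes $\Gamma$ pointwise. A flag is fixed if and only if each $F_i$ is the sum of its intersections with the weight spaces of $T_\Gamma$, and the dimensions of these intersections are locally constant. Let $F\in\cB_e^{T_\Gamma}$ have the same dimensions as the points of $\Gamma$. It suffices to show that $F\in\Gamma$.

Since $v\in F_n$, the space $F_n$ contains $u_1,\ldots,u_4$. So it lies in the span $V^\circ$ of the basis vectors other than the $u_k^-$. Only the weight spaces of $V^\circ$ of dimension at least 2 need to be considered. Below, a vector whose index is out of range is omitted.

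$(E_{cd})$ These weight spaces are $W_k^\pm=\spn(c_k^\pm,d_{k+1}^\mp)$ for $1\leq k\leq9$, and each meets $F_n$ in a line. The maps $x:W_{k+1}^+\to W_k^+$ are bijective, and $W_{10-k}^-$ is dual to $W_k^+$. Thus $F$ is determined by the line $F_n\cap W_9^+$, and $F\in\Gamma$.

$(E_{ab})$ The argument is the same, with $\spn(a_k^\pm,b_{k+2}^\mp)$ for $1\leq k\leq4$.

$(E_1)$ Consider the weight spaces $W_k=\spn(c_k^+,c_{k+1}^-,u_k)$ for $0\leq k\leq9$. We have $F_n\cap W_0=0$. Applying $x^k$ shows that $F_n\cap W_k\subset\spn(c_k^+,u_k)$. For $2\leq k\leq9$ the space $F_{32}\cap W_k$ is a line. It is $\kk c_9^+$ for $k=9$, and hence $\kk c_k^+$ for all these $k$. The only remaining choice is the line $F_1\subset\spn(c_1^+,u_1)$.

$(E_2)$ Consider $W_k=\spn(u_k,b_{k+1}^-,b_{k-1}^+)$ for $1\leq k\leq7$. We have $F_5\cap W_1=0$, so the line $F_5\cap W_2$ is killed by $x$ and equals $\kk b_1^+$. For $2\leq k\leq7$ the space $F_{32}\cap W_k$ is a line, and $x$ is injective on $W_k$ for $k\geq3$. Thus this line is $\kk b_{k-1}^+$. For $2\leq k\leq4$ the plane $F_n\cap W_k$ is then $\spn(b_{k-1}^+,u_k)$. The only remaining choice is a line in $W_1=\spn(u_1,b_2^-)$.
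\end{proof}

\begin{lem}\label{lem:cross}
Let $F^0$ be a vertex. No smooth locally closed subvariety of $\cB_e$ contains neighborhoods of $F^0$ in both edges at $F^0$.
\end{lem}
\begin{proof}
Suppose that such a subvariety exists. Its tangent space at $F^0$ contains the sum of the tangent vectors $\partial/\partial z$ of the two edges. By smoothness this sum extends to a point of $\cB_e$ over $A=\kk[\ep]/(\ep^3)$. We obtain a flag $F$ of direct summands of $V\otimes A$ with $xF_i\subset F_{i-1}$ and $v\in F_n$. Modulo $\ep^2$ it is given by making both substitutions of \ref{sec:edges} with $z=\ep$. Note that for $w\in V$ we have $\ep^2w\in F_i$ if and only if $w\in F_i^0$. Below, $w,w',w''$ denote suitable vectors of $V$.

\emph{Type I.} We have $u_1+\ep c_1^++\ep^2w\in F_1$, and $xF_1=0$ gives $xw=0$. Moreover $F_n$ contains $u_1=x^3v$ and $c_1^++\ep d_2^-+\ep^2w'$. Hence $\ep^2(w-d_2^-)\in F_n$, so
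$$d_2^-\in F_n^0+\ker x.$$

\emph{Type II.} We have $c_1^++\ep u_1+\ep^2w\in F_1$, again with $xw=0$. Moreover $F_{32}$ contains $u_1+\ep b_2^-+\ep^2w'$ and $x^8(c_9^++\ep^2w'')=c_1^++\ep^2x^8w''$. Hence $\ep^2(w-x^8w''-b_2^-)\in F_{32}$, so
$$b_2^-\in F_{32}^0+\ker x+\im x^8.$$

\emph{Type III.} Here $F_{32}$ contains $b_2^-+\ep u_1+\ep^2w$ and $x^4(a_4^++\ep b_6^-+\ep^2w')=\ep b_2^-+\ep^2x^4w'$. Hence $\ep^2(x^4w'-u_1)\in F_{32}$, so
$$u_1\in F_{32}^0+\im x^4.$$

In each display, the right side is spanned by basis vectors other than the one on the left. This is a contradiction.
\end{proof}

\section{Main theorem}
We keep $e$ and $T$ as in \ref{sec:model}.

\begin{thm}[Failure of invariant pavings]\label{thm:main}
Let $n\geq36$ and let $p$ be arbitrary. There is an element $s\in T$ of finite order such that $\cB_e$ has no $s$-stable affine paving. In particular it has no $T$-stable affine paving.

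If $p=2$, then $\cB_e=\cB_N$ for a nilpotent $N\in\Lie Sp_{2n}$ on which $T$ acts by the character $2\tau$.
\end{thm}
\begin{proof}
There are finitely many edges. For each edge $\Gamma$ choose $s_\Gamma\in T_\Gamma$ of prime order $\ell_\Gamma\neq p$ whose eigenspaces on $V$ are the weight spaces of $T_\Gamma$. Such an element exists for every sufficiently large prime, so we may take the $\ell_\Gamma$ distinct. Set $s=\prod_\Gamma s_\Gamma$. Each $s_\Gamma$ is a power of $s$, and $\cB_e^{s_\Gamma}=\cB_e^{T_\Gamma}$.

Suppose that $C_1,\ldots,C_m$ is an $s$-stable affine paving. For an edge $\Gamma$, let $C_{j(\Gamma)}$ be the cell containing its generic point. Then $\Gamma\subset C_1\cup\cdots\cup C_{j(\Gamma)}$. By \ref{sec:quoted}(a) the fixed locus of $s_\Gamma$ in $C_{j(\Gamma)}$ is connected, so by Lemma \ref{lem:isolated} it equals $C_{j(\Gamma)}\cap\Gamma$. This is an open subset of $\bP^1$ with the cohomology of a point, so it omits exactly one point. Therefore $C_{j(\Gamma)}$ contains at least one of the two vertices at the ends of $\Gamma$.

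Let $j$ be the largest index such that $C_j$ contains a vertex, and let $F^0\in C_j$ be a vertex. Let $\Gamma$ be either edge at $F^0$. Then $j\leq j(\Gamma)$ because $F^0\in\Gamma$, and $j(\Gamma)\leq j$ by the preceding paragraph. So the smooth variety $C_j$ contains neighborhoods of $F^0$ in both edges, contradicting Lemma \ref{lem:cross}.

The last assertion follows from Lemma \ref{lem:kato}.
\end{proof}

\begin{cor}\label{cor:kim}
Let $P\subset G$ be the parabolic subgroup attached to any cocharacter of $T$. Then some $P$-orbit on $\cB$ meets $\cB_e$ in a singular variety. In particular, \cite[Conjecture 15.4]{kim} is false.
\end{cor}
\begin{proof}
Suppose that all these intersections are smooth. As the weights of $T$ on $V$ are distinct, there is a cocharacter $\lambda$ of $T$ whose parabolic subgroup is a Borel subgroup $B\subset P$. A nonempty intersection of $\cB_e$ with a $B$-orbit is the attracting set of an isolated $\lambda$-fixed point in one of the smooth varieties above. It is an affine space by \ref{sec:quoted}(b). These sets form a $T$-stable affine paving, contradicting Theorem \ref{thm:main}.

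Now take $p=2$ and $n=36$. On the block $u$ the element $N$ has the single Jordan chain $u_4^-,\ldots,u_1^-,u_4^+,\ldots,u_1^+$, and elsewhere it equals $x$. Thus $N$ has Jordan type $(11^2,9^2,8^3,4^2)$, and our basis is the standard model of \cite[4.3]{kim}. The cocharacters used to define $P$ in \cite[Section 15]{kim} are cocharacters of $T$. The conjecture asserts that the intersections of $\cB_N$ with the $P$-orbits are all smooth.
\end{proof}

\part{Affine pavings of graded Springer fibers}
In this part $n$ and the exotic pair $e=(x,v)$ are arbitrary, and we prove Theorem \ref{thm:graded}.

\section{Setup}
\subsection{Gradings}\label{sec:grading}
Let $H$ be a diagonalizable group with a homomorphism to $\hat G$ whose image fixes $e$, and let $D\subset H$ be a closed subgroup. Let $q$ and $\theta$ be the characters of $D$ given by the second and third factors of $\hat G$. \emph{We assume that $q$ has infinite order.}

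We let $H$ act on $V$ through $G$, and we call the weights of $D$ \emph{degrees}. Then $xV_\chi\subset V_{\chi+q}$ and $v\in V_\theta$, and $V_\chi$ is dual to $V_{-\chi}$. We write $\chi\leq\chi'$ if $\chi'-\chi\in\bZ_{\geq0}q$. This is a partial order.

\subsection{Rows}\label{sec:rows}
A \emph{row decomposition} expresses $V$ as a direct sum of cyclic modules $R=\kk[x]y_R$, called \emph{rows}, with the following properties. Each $y_R$ is an eigenvector of $H$, and there is an involution $R\mapsto R^*\neq R$ such that $\br{R,R'}=0$ unless $R'=R^*$.

Such a decomposition exists. Choose an eigenvector $y$ with $x^{r-1}y\neq0$ and $r$ maximal, and an eigenvector $y'$ with $\br{x^{r-1}y,y'}=1$. For degree reasons $\br{x^ky,y'}=0$ if $k\neq r-1$. So $\kk[x]y$ and $\kk[x]y'$ are isotropic and dual to each other, and we continue in their orthogonal complement.

Fix a row decomposition. Let $\lo R$ and $\hi R$ be the lowest and highest degrees of $R$, so that $\lo R^*=-\hi R$. The \emph{length} of $R$ is its dimension. We write
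$$R\preceq Q\ \text{ if }\ \lo R\leq\lo Q\text{ and }\hi R\leq\hi Q,$$
and $R\ll Q$ if both inequalities are strict. Both relations are transitive and are reversed by $*$. Two rows with the same $\lo$, or the same $\hi$, are comparable under $\preceq$. So are $R$ and $R^*$ whenever their degrees lie in the same coset of $\bZ q$. If $R\preceq Q$ and $Q_\chi\neq0$, then every linear map $Q_\chi\to R_\chi$ with $R_\chi\ne0$ extends uniquely to a degree-preserving $\kk[x]$-linear map $Q\to R$.

Let $Q$ be a row and let $h$ be a $\kk[x]$-linear map from $Q$ to the sum of the other rows, extended by zero on those rows. Write $h=h_0+h_1$, where $h_0$ takes values in $Q^*$ and $h_1$ in $(Q\oplus Q^*)^\perp$. Set
$$X_h=h_0+h_1-h_1^\dagger.$$
The map $h_1^\dagger$ takes values in $Q^*$ and vanishes on $Q\oplus Q^*$. Since $Q$ is cyclic, the form $\br{h_0y,y'}$ is symmetric and $h_1(Q)$ is isotropic. Thus $h_0^\dagger=-h_0$ and $h_1^\dagger h_1=0$. It follows that $X_h\in\fg$ and $X_h^2=0$, so $1+X_h\in G$. If $h$ preserves degrees, then $1+X_h$ lies in the group $Z$ of degree-preserving elements of $G$ commuting with $x$.

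\subsection{A standard model}
Let $v_R$ be the component of $v$ in $R$, and call $M=\{R\mid v_R\neq0\}$ the \emph{support} of $v$. A row $R$ is \emph{dominated} if $R\preceq Q$ for some $Q\in M$. Let $V_{\mathrm{dom}}$ be the sum of the spaces $R_\theta$ over the dominated rows $R\notin M$. We regard it as an $H$-stable subspace of $\bV$, and we let $H$ act on $Z$ by conjugation.

\begin{lem}\label{lem:move}
There is an $H$-equivariant morphism $g:V_{\mathrm{dom}}\to Z$ with $g(w)v=v+w$.
\end{lem}
\begin{proof}
Order the rows contributing to $V_{\mathrm{dom}}$ so that, if $R$ and $R^*$ both occur, the earlier one is $\preceq$ the later one. We add the components $w_R$ to $v$ in this order.

Consider the step for $R$. If $R^*\in M$ and $R\preceq R^*$, take $Q=R^*$. Otherwise take any $Q\in M$ with $R\preceq Q$. Let $h:Q\to R$ be the degree-preserving map with $h(v_Q)=w_R$. Then $1+X_h$ adds $w_R$ to the current vector. If $Q\neq R^*$, it also adds a vector $w'\in Q^*_\theta$, which comes from the component of the current vector in $R^*$.

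The vector $w'$ vanishes identically unless $R^*\in M$ or $R^*$ was treated earlier. In both cases $R^*\preceq R$, so $Q^*\preceq R^*\preceq R\preceq Q$. We then remove $w'$ by $1+X_{h'}$, where $h':Q\to Q^*$ is the degree-preserving map with $h'(v_Q)=-w'$ (and $h'=0$ if $Q^*_\theta=0$). This changes no other component.

The maps $h$ and $h'$ depend polynomially on $w$. They are equivariant in $w$ because they are uniquely determined by the stated conditions.
\end{proof}

Suppose that $R\preceq Q$ for distinct $R,Q\in M$. Lemma \ref{lem:move}, applied to the pair $(x,v-v_R)$, gives $g\in Z$ commuting with $H$ such that $g(v-v_R)=v$. In the translate of the decomposition by $g$, the vector $v$ has smaller support. Hence we may choose the decomposition so that
\begin{equation}\label{eq:anti}
\text{distinct members of $M$ are incomparable under $\preceq$.}
\end{equation}
Then the members of $M$ have distinct values of $\lo$ and distinct values of $\hi$, and $M$ never contains both $R$ and $R^*$.

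\subsection{The normal space}
Let $\fz$ be the centralizer of $x$ in $\fg$. There is an exact sequence
\begin{equation}\label{eq:normal}
V/\fz v\longrightarrow\bV/\fg e\longrightarrow\fs/[\fg,x]\longrightarrow0.
\end{equation}
We identify $\bigwedge^2V$ with $\fs$ by $y\wedge y'\mapsto\br{y',-}y-\br{y,-}y'$.

\begin{lem}\label{lem:normal}
The space $\fs/[\fg,x]$ is spanned by the elements $x^ky_R\wedge y_{R'}$, where $\{R,R'\}$ runs over unordered pairs of distinct rows and $0\leq k<\min(\dim R,\dim R')$.
\end{lem}
\begin{proof}
For $y\in V$ the map $\xi=\br{y,-}y$ lies in $\fg$, and $[x,\xi]=xy\wedge y$. So in the quotient $xy\wedge y=0$, and by polarization $xy\wedge y'=y\wedge xy'$. Thus $x^iy_R\wedge x^jy_{R'}$ depends only on $i+j$. It vanishes if $R=R'$ or if $i+j\geq\min(\dim R,\dim R')$.
\end{proof}

\section{Attracting sets}
The next statement is a variant of the attraction argument of \cite[Section 3]{dclp}; see also \cite{mau17}. We allow the weight zero on the normal space, so the varieties involved may be singular. The assumption on $q$ is not used here.

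\begin{prop}\label{prop:attract}
Let $\lambda:\Gm\to\hat G$ fix $e$ and commute with $H$. Suppose that $\lambda$ has no positive weight on $(\bV/\fg e)^D$. If $(\cB_e^D)^\lambda$ has an $H$-stable affine paving, then so does $\cB_e^D$.
\end{prop}
\begin{proof}
The variety $X=\cB^D$ is smooth and projective. Let $\mathcal E$ be the vector bundle on $X$ with fibers $(\bV/\bV_F)^D$. The element $e$ defines a $\lambda$-equivariant section $\sigma$ of $\mathcal E$ with zero set $\cB_e^D$. At a zero $F$, the image of $d\sigma_F$ contains the image of $\fg^De$. So the cokernel of $d\sigma_F$ is a quotient of $(\bV/\fg e)^D$. If $F$ is fixed by $\lambda$, it follows that $d\sigma_F$ is surjective in positive weights.

Let $C$ be a cell of $(\cB_e^D)^\lambda$, and let $C^+\subset X$ be its preimage under the limit map. By \ref{sec:quoted}(b), it suffices to show that the $H$-stable set $C^+\cap\cB_e$ is an affine space.

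The variety $C^+$ is smooth and affine over $C$. Its coordinate ring $A$ is nonnegatively graded by $\lambda$, with $A_0=\kk[C]$. Let $I=A_{>0}$. By \ref{sec:quoted}(c), the module $I/I^2$ has a homogeneous basis over $A_0$. Homogeneous lifts of any such basis generate $A$ over $A_0$, and they are algebraically independent for dimension reasons. Likewise, by \ref{sec:quoted}(c) and the graded Nakayama lemma, $\mathcal E|_{C^+}$ has a homogeneous frame.

In this frame $\sigma$ has homogeneous components $\sigma_j\in A$, whose degrees are the weights of $\lambda$ on $\mathcal E|_C$. Those of negative degree vanish. So do those of degree zero, because $C\subset\cB_e$. The images in $I/I^2$ of the remaining $\sigma_j$ are linearly independent at every point of $C$, by the first paragraph. By \ref{sec:quoted}(c) they extend to a homogeneous basis of $I/I^2$. Hence these $\sigma_j$ are part of a system of polynomial generators of $A$ over $A_0$, and their zero set is an affine space.
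\end{proof}

\section{Calculation}
We assume \eqref{eq:anti} and divide the argument into two cases, according to whether a row of the following kind exists.

\begin{defn}
A row $S$ is \emph{free} if $S,S^*\notin M$, the row $S$ is dominated, and no row $R$ satisfies $R\ll S$.
\end{defn}

\subsection{There is a free row}
\begin{lem}\label{lem:free}
Let $S$ be free, and let $e'$ be the restriction of $e$ to $V'=(S\oplus S^*)^\perp$. If $\cB_{e'}^D$ has an $H$-stable affine paving, then so does $\cB_e^D$.
\end{lem}
\begin{proof}
Let $\lambda(z)\in G$ act by $z$ on $S$, by $z^{-1}$ on $S^*$, and trivially on $V'$. It fixes $e$ and commutes with $H$. In a $\lambda$-fixed flag, the submodules $F_i\cap S$ and $F_i\cap S^*$ are determined by their dimensions. So $(\cB_e^D)^\lambda$ is, $H$-equivariantly, a finite disjoint union of copies of $\cB_{e'}^D$. It remains to check the hypothesis of Proposition \ref{prop:attract}, for which we use \eqref{eq:normal}.

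The $D$-invariant part of positive weight in the first term is the image of $S_\theta$. Suppose that $S_\theta\neq0$, and take $Q\in M$ with $S\preceq Q$. Choose $h:Q\to S$ such that $h(v_Q)$ spans $S_\theta$. As $S^*\notin M$, we have $X_hv=h(v_Q)$. Thus $S_\theta\subset\fz v$.

By Lemma \ref{lem:normal}, the corresponding part of the last term is spanned by elements $x^ky_S\wedge y_R$ with $k<\min(\dim S,\dim R)$ and $\lo S+\lo R+kq=q$. For such an element,
$$\hi R^*=\lo S+(k-1)q<\hi S,\qquad\lo R^*=\lo S+(k-\dim R)q<\lo S.$$
So $R^*\ll S$, which is excluded.
\end{proof}

\subsection{There is no free row}
\begin{lem}\label{lem:second}
Suppose that there is no free row. Let $Q\in M$, and let $S\preceq Q$ be a row with $S_\theta\neq0$. Assume that $S$ and $Q$ have different lengths, and that $\lo S=\lo Q$ or $\hi S=\hi Q$. Then $S\notin M$, and $S\preceq Q'$ for some $Q'\in M$ other than $Q$.
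\end{lem}
\begin{proof}
The first claim follows from \eqref{eq:anti}. Suppose that the second fails. Then no $Q'\in M$ satisfies $S\ll Q'$, since $Q$ does not. No $Q'\in M$ satisfies $Q'\ll S$ either, by \eqref{eq:anti}. Moreover $S^*\notin M$. Otherwise $S$ and $S^*$ would be comparable, and each of $S\preceq S^*$ and $S^*\preceq S$ would force $S^*=Q$, although the lengths differ.

Put $S_1=S^*$ if $S^*\preceq S$, and $S_1=S$ otherwise. Then $S_1\preceq S\preceq Q$. If no row is $\ll S_1$, then $S_1$ is free. Otherwise let $S_0$ be minimal for $\ll$ among the rows $\ll S_1$. It is dominated, and $S_0\ll S$ gives $S_0\notin M$.

Suppose that $S_0^*\in M$. Then the degrees of $S_1$ and $S_1^*$ all lie in $\theta+\bZ q$, so $S$ and $S^*$ are comparable. By the choice of $S_1$ we get $S\preceq S_1^*\ll S_0^*$, which was excluded above. Hence $S_0$ is free. In both cases we have a contradiction.
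\end{proof}

For $F\in\cB_e^D$, the line $F_1$ lies in $K_\chi=V_\chi\cap\ker x\cap v^\perp$ for some degree $\chi$. This defines a morphism $\pi:\cB_e^D\to\bigsqcup_\chi\bP(K_\chi)$.

\begin{lem}\label{lem:sweep}
Suppose that $n>0$ and that there is no free row. Then each $\bP(K_\chi)$ has an $H$-stable affine paving with the following property. For each cell $C$ there is an $H$-equivariant isomorphism $\pi^{-1}(C)\simeq C\times\cB_{e'}^D$, where $e'$ is an $H$-fixed exotic pair on a space of dimension $2n-2$.
\end{lem}
\begin{proof}
For each row $R$ with $\hi R=\chi$, choose a nonzero $s_R\in R_\chi$. These vectors form a basis of $V_\chi\cap\ker x$. We have $\br{s_R,v}\neq0$ only if $\theta=-\chi$ and $R^*\in M$. By \eqref{eq:anti} this happens for at most one row, which we discard.

List the remaining rows as $R_1,\ldots,R_m$ in weakly increasing order of length. Among rows of equal length, put first the one whose dual is in $M$, and put last the one in $M$, if these exist. By \eqref{eq:anti} this is possible. The vectors $s_i=s_{R_i}$ form a basis of $K_\chi$, and we pave $\bP(K_\chi)$ by the cells
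$$C_j=\{\kk(s_j+y)\mid y\in\spn(s_{j+1},\ldots,s_m)\}.$$

Fix $j$ and put $R=R_j$. As $R_i\preceq R$ for $i>j$, there is a unique degree-preserving $\kk[x]$-linear map $h_y:R\to\bigoplus_{i>j}R_i$ with $h_y(s_j)=y$. Write $X_y=X_{h_y}$. The element $1+X_y\in Z$ sends $s_j$ to $s_j+y$, and its inverse sends $v$ to $v-X_yv\in s_j^\perp$.

Let $V'=s_j^\perp/\kk s_j$. Let $e'=(x',v')$ be the pair induced by $e$, and let $w_y$ be the image of $-X_yv$ in $V'$. Translation by $1+X_y$ identifies $\pi^{-1}(C_j)$ with
\begin{equation}\label{eq:family}
\{(y,F')\mid F'\in\cB^D_{(x',\,v'+w_y)}\}.
\end{equation}
The space $V'$ has a row decomposition in which $R$ and $R^*$ are replaced by $\bar R=R/\kk s_j$ and $\bar R^*=xR^*$ (omitted if zero), and the other rows are unchanged.

We claim that $w_y\in V'_{\mathrm{dom}}$, where domination refers to $v'$. We have $X_yv=h_y(v_R)-(h_y)_1^\dagger(v)$, and we treat the two terms in turn.

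Suppose that $h_y(v_R)$ has a nonzero component in $R_i$. Then $R\in M$, and by our ordering $R_i$ is strictly longer than $R$. By Lemma \ref{lem:second}, $R_i\notin M$ and $R_i\preceq Q'$ for some $Q'\in M$ other than $R$. Neither $R_i$ nor $Q'$ equals $R^*$. So both are unchanged in $V'$, as required.

Suppose that $(h_y)_1^\dagger(v)\neq0$. This vector lies in $R^*_\theta$, and $Q=R_i^*\in M$ for some $i>j$. By our ordering $Q$ is strictly longer than $R^*$, and $\lo Q=\lo R^*=-\chi$. By Lemma \ref{lem:second}, $R^*\notin M$ and $R^*\preceq Q'$ for some $Q'\in M$ other than $Q$. By \eqref{eq:anti} we have $\lo Q'>-\chi$; in particular $\theta>-\chi$ and our vector lies in $\bar R^*$. If $Q'\neq R$, then $\bar R^*\preceq Q'$. If $Q'=R$, then $R^*\ll R$, and so $\bar R^*\preceq\bar R$. In this case $\theta\leq\hi R^*<\chi$, so $\bar R$ is in the support of $v'$. This proves the claim.

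By Lemma \ref{lem:move} applied to $e'$, the map $(y,F')\mapsto(y,g(w_y)F')$ is an isomorphism from $C_j\times\cB_{e'}^D$ onto \eqref{eq:family}. The maps $y\mapsto h_y$ and $g$ are $H$-equivariant, and hence so are both identifications.
\end{proof}

\section{Main theorem}
We recall from \ref{sec:grading} that $D\subset H$ are diagonalizable groups fixing $e=(x,v)$ through $\hat G$, and that $q$ is the character by which $D$ rescales $x$.

\begin{thm}[Pavings of graded Springer fibers]\label{thm:graded}
Let $p$ and the exotic pair $e$ be arbitrary. If $q$ has infinite order, then $\cB_e^D$ has an $H$-stable affine paving.

In particular, let $p=2$ and let $N\in\Lie Sp_{2n}$ be homogeneous of nonzero degree for a cocharacter $\lambda$ of $Sp_{2n}$. Then $\cB_N^\lambda$ has an affine paving.
\end{thm}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Choose a row decomposition satisfying \eqref{eq:anti}. If there is a free row, apply Lemma \ref{lem:free}. Otherwise apply Lemma \ref{lem:sweep}, and pave each $C\times\cB_{e'}^D$ by the products of $C$ with the cells of $\cB_{e'}^D$.

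For the last assertion, we may replace $\lambda$ by its square and assume that $N$ has degree $2k$. The pair $(x,v)$ of Lemma \ref{lem:kato} then has degrees $(2k,k)$, and we take $D=H=\Gm$.
\end{proof}

\part{Further remarks}
\section{On affine pavings of full Springer fibers}
The $G$-orbits of exotic pairs are indexed by pairs of partitions $(\mu,\nu)$ with $|\mu|+|\nu|=n$; see \cite{kat09}, \cite[Section 6]{ah08} and \cite{ahs11}. Let $l$ be the number of parts of $\mu+\nu$. The orbit of type $(\mu,\nu)$ has a representative with
$$V=\bigoplus_{i=1}^l(U_i\oplus U_i^*),\qquad v=\sum_{i=1}^lx^{\nu_i}y_i.$$
Here the summands $U_i\oplus U_i^*$ are mutually orthogonal, and $U_i=\kk[x]y_i$ and $U_i^*$ are dual cyclic modules of length $\mu_i+\nu_i$.

\begin{thm}\label{thm:full}
Let $e$ have type $(\mu,\nu)$, and suppose that
\begin{equation}\label{eq:crit}
(\nu_i-\mu_i)+(\mu_{j+1}-\nu_j)\leq2\qquad\text{for all }1\leq i\leq l\text{ and }1\leq j<l.
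\end{equation}
Then $\cB_e$ has an affine paving stable under a maximal torus of the stabilizer of $e$ in $\hat G$.
\end{thm}
\begin{proof}
Put $m=\max_i(\nu_i-\mu_i)$. Then $m\leq\nu_j-\mu_{j+1}+2$ for $j<l$. Grade $V$ so that $x$ has degree 2 and
$$\lo U_i=m-2\nu_i,\quad\hi U_i=m+2\mu_i-2,\quad\lo U_i^*=2-m-2\mu_i,\quad\hi U_i^*=2\nu_i-m.$$
Then $v$ has degree $m$, and we obtain a cocharacter $\lambda$ of $\hat G$ fixing $e$. We show, using \eqref{eq:normal}, that $\lambda$ has no positive weight on $\bV/\fg e$. This means that $V/\fz v$ has degrees at most $m$ and $\fs/[\fg,x]$ has degrees at most 2.

The algebra $\fz$ contains $h-h^\dagger$ for every $\kk[x]$-linear $h:U_i\to U_i$, and it contains every $\kk[x]$-linear map $U_i\to U_i^*$. So $\fz v\supset x^{\nu_i}(U_i\oplus U_i^*)$. Thus the degrees of $V/\fz v$ coming from $U_i$ are at most $m-2$, and those coming from $U_i^*$ are at most $2(\nu_i-\mu_i)-m\leq m$.

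By Lemma \ref{lem:normal}, a pair of rows $R,R'$ with $\dim R\geq\dim R'$ contributes degrees at most $\lo R+\hi R'$ to $\fs/[\fg,x]$. For $i\leq j$ these bounds are as follows, where $i<j$ in the first two cases.
$$\begin{array}{|c|c|c|c|}\hline
(U_i,U_j)&(U_i^*,U_j^*)&(U_i,U_j^*)&(U_i^*,U_j)\\\hline
2(m-\nu_i+\mu_j)-2&2(\nu_j-\mu_i-m)+2&2(\nu_j-\nu_i)&2(\mu_j-\mu_i)\\\hline
\end{array}$$
All of them are at most 2.

Let $H$ be a maximal torus of the stabilizer containing $\lambda(\Gm)$. By Theorem \ref{thm:graded}, $\cB_e^\lambda$ has an $H$-stable affine paving. Now apply Proposition \ref{prop:attract} with $D$ trivial.
\end{proof}

Condition \eqref{eq:crit} holds whenever $l\leq2$. It also holds for the $C$-distinguished bipartitions ($\mu_i\geq\nu_i-1$ and $\nu_i\geq\mu_{i+1}-1$) and the $B$-distinguished bipartitions ($\mu_i\geq\nu_i-2$ and $\nu_i\geq\mu_{i+1}$). These two families label the nilpotent orbits of types $C_n$ and $B_n$ in characteristic zero. In characteristic 2, the $C$-distinguished bipartitions label the orbits of $\Lie Sp_{2n}$ which are dense among the elements of their Jordan type \cite[Sections 2 and 3]{ahs11}. So Lemma \ref{lem:kato} gives the following.

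\begin{cor}
Let $N\in\Lie Sp_{2n}(\Ftbar)$ lie in the dense orbit of the set of nilpotent elements of a given Jordan type. Then $\cB_N$ has an affine paving.
\end{cor}

\section{Some questions}
For the pair of \ref{sec:model}, the fixed locus of every subtorus of $T$ on which $\tau$ is nontrivial has a $T$-stable affine paving, by Theorem \ref{thm:graded}. So the obstruction in Theorem \ref{thm:main} is not visible in any single grading. Our proof uses invariance to control how the cells meet the edges, and we do not know how to remove this hypothesis.

\begin{question}
Does the Springer fiber of Theorem \ref{thm:main} have any affine paving?
\end{question}

For $n=36$ that pair has type $((4^5),(7,5,4))$, and the left side of \eqref{eq:crit} reaches 7. We have not tried to minimize either number.

\begin{question}
For which $(\mu,\nu)$ does $\cB_e$ have an affine paving stable under a maximal torus of the stabilizer of $e$?
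\end{question}

\end{document}
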